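\documentclass[11pt]{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\OO{\mathcal{O}}
\newcommand\ud{\, \textnormal{d}}
\newcommand\ii{\textnormal{i}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title[Nonexistence of small breathers with a threshold resonance]
{Nonexistence of small breathers for nonlinear \\ Klein-Gordon equations with a threshold resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a one-dimensional Klein-Gordon equation with a threshold resonance has no small
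breathers of bounded period if its nonlinearity is odd up to exponentially localized terms
and satisfies the Fermi golden rule. Only the amplitude is assumed to be small: the energy, the number
of bumps and their positions are arbitrary. In particular, up to translation, the soliton of the focusing
cubic equation is isolated among time-periodic solutions of bounded period.
We also show that exponential localization cannot be replaced by any subexponential one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
We study time-periodic solutions of the equation
\begin{equation}\label{eq:nlkg}
\partial_t^2\phi = \partial_x^2 \phi -\phi + U(x)\phi^2 +\frac16 \phi^3 +p(\phi),
\quad (t,x)\in \R\times\R,
\end{equation}
where $U$ is localized and $p$ is smooth with $p(\phi)=O(\phi^4)$.
For all the equations below, a \emph{breather} is a real-valued, time-periodic solution with
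$(\phi,\partial_t \phi)\in \mathcal C(\R, H^1(\R)\times L^2(\R))$.
Its \emph{amplitude} is $\|\phi\|_\infty=\sup_{t,x}|\phi(t,x)|$.

The sine-Gordon equation is of the form \eqref{eq:nlkg} with $U=0$, and it has the breathers
\begin{equation}\label{eq:BR}
\mathcal B_{\eps}(t,x)= 4\arctan\left(\frac{\eps}{\omega} \frac{\cos (\omega t)}{\cosh(\eps x)}\right),
\qquad \eps^2+\omega^2=1,
\end{equation}
whose energy tends to zero with $\eps$. This family is rigid in several senses \cite{bmw,denzler,kiche}.
For other equations with constant coefficients and a focusing cubic term, the obstruction to small breathers is
exponentially small in the amplitude. It was found formally in \cite{sk}.
Gomide, Guardia, Seara and Zeng \cite{ggsz} justified it for odd analytic nonlinearities, and
excluded small breathers with a \emph{single bump} when the nonlinearity is generic.
Breathers with several bumps are not excluded by their theorem: the radiation of one bump could be
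absorbed by another one.

Kowalczyk and Martel \cite{KM1} introduced the term $U(x)\phi^2$ in this problem as a model for
the dynamics near a soliton or a kink whose linearized operator has a threshold resonance.
They consider sequences of breathers of \eqref{eq:nlkg} with bounded periods, vanishing energy and
amplitude at least of the order of the energy. They show that such a sequence splits into finitely many
distant copies of \eqref{eq:BR}, and that all the copies move away from the origin, on the scale of their
width, if the Fermi golden rule $\widehat U(\sqrt3)\neq0$ holds (see also \cite{KM2}).
They leave open whether such sequences exist. Our first result answers this question when $p$ is odd
and $U$ decays exponentially.

\begin{theorem}\label{thm:1}
Let $p$ be odd, and let $U$ be continuous with $|U(x)|\leq Ce^{-\gamma|x|}$ for some $\gamma>0$.
If $\widehat U(\sqrt3)\neq 0$, then there exists $c>0$ such that any breather of \eqref{eq:nlkg} with period $T$ and
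\[
\|\phi\|_\infty\leq c\,(1+T)^{-\frac12}
\]
is identically zero.
\end{theorem}

One of the motivations given in \cite{KM1} is the focusing cubic equation and its soliton,
\begin{equation}\label{eq:cubic}
\partial_t^2\phi=\partial_x^2\phi-\phi+\phi^3,\qquad Q(x)=\sqrt2\sech(x).
\end{equation}
The linearized operator has a threshold resonance, and it is expected in \cite[Remark 5]{KM1} that the
Fermi golden rule is related to the absence of breathers near $Q$. We prove the following.

\begin{theorem}\label{thm:2}
There exists $c>0$ such that any breather of \eqref{eq:cubic} with period $T$ and
\[
\|\phi-Q\|_\infty\leq c\,(1+T)^{-2}
\]
is a translate of $Q$. If $\phi$ is even in $x$, the condition
$\|\phi-Q\|_\infty\leq c\,(1+T)^{-\frac12}$ is sufficient.
\end{theorem}

Both statements follow from a result on the equation
\begin{equation}\label{eq:gen}
\partial_t^2u+Lu=N(x,u),\quad L=-\partial_x^2+1+V(x),\quad N(x,u)=U(x)u^2+R(x,u)+g(u).
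\end{equation}
Here $V$, $U$, $R$, $g$ are real-valued and continuous, $R$ and $g$ are $\mathcal C^1$ in $u$, $R(x,0)=0$,
and there are $C,\gamma>0$ such that, for $x\in\R$ and $|u|\leq1$,
\begin{align}
&|V(x)|+|U(x)|\leq Ce^{-\gamma|x|},\qquad |\partial_uR(x,u)|\leq Ce^{-\gamma|x|}u^2,\label{eq:loc}\\
&g(-u)=-g(u),\qquad |g'(u)|\leq Cu^2.\label{eq:odd}
\end{align}
The Fermi golden rule is the following condition on the internal modes ($\lambda<1$) and on the
threshold resonance ($\lambda=1$).
\begin{enumerate}
\item[(F)] If $\lambda\in(0,1]$ and $Y\neq0$ is a bounded solution of $LY=\lambda^2Y$, then $2\lambda>1$, and
there is a solution $e$ of $Le=4\lambda^2e$ such that $\int UY^2e\neq0$.
\end{enumerate}
Nothing is assumed about the negative eigenvalues of $L$.

\begin{theorem}\label{thm:3}
Assume \eqref{eq:loc}, \eqref{eq:odd} and \textnormal{(F)}. There exist $c>0$ and, for each $T_0>0$, a number
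$\eps_0(T_0)>0$ such that the following hold for any breather $u$ of \eqref{eq:gen} with period $T$ whose time
average is orthogonal to $\ker L$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\emph{Bounded periods.}\label{th:i} If $T\leq T_0$ and $\|u\|_\infty\leq\eps_0(T_0)$, then $u=0$.
\item\emph{Long periods.}\label{th:ii} Suppose that $L$ has no eigenvalue in $(0,1)$.
If $\|u\|_\infty\leq c\,(1+T)^{-2}$, then $u=0$.
If $u(t)$ is orthogonal to $\ker L$ for all $t$, the condition $\|u\|_\infty\leq c\,(1+T)^{-\frac12}$ is sufficient.
\end{enumerate}
\end{theorem}

The solutions \eqref{eq:BR} show that (F) cannot be dropped. Our last result shows that the exponential
decay in \eqref{eq:loc} cannot be weakened, even for a remainder $R$ which vanishes to infinite order at $u=0$.

\begin{theorem}\label{thm:4}
Let $U\in\mathcal C_c^\infty(\R)$, and let $\vartheta\geq0$ be nondecreasing with $\vartheta(r)/r\to0$ as $r\to+\infty$.
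There exists $R\in\mathcal C^\infty(\R^2)$ satisfying
\[
|\partial_x^i\partial_\phi^jR(x,\phi)|\leq C_{i,j,n}\,e^{-\vartheta(|x|)}|\phi|^n\quad\mbox{for all $i,j,n\geq0$,}
\]
such that the equation
\begin{equation}\label{eq:ce}
\partial_t^2\phi=\partial_x^2\phi-\sin\phi+U(x)\phi^2+R(x,\phi)
\end{equation}
has nonzero breathers $\phi_k$ with periods $T_k\to2\pi$ and $\sup_t\|\phi_k(t)\|_{H^1}\to0$.
\end{theorem}

\begin{remark}
Under the assumptions of Theorem \ref{thm:1}, no sequence of nonzero breathers has bounded periods and
vanishing energy. The amplitude-energy relation assumed in \cite{KM1} is not needed.
Neither is the smallness of the energy, so that the number of bumps may grow arbitrarily fast as the amplitude tends to zero.
\end{remark}

\begin{remark}
To our knowledge, these are the first nonexistence results with a threshold resonance and a focusing cubic
term that do not restrict the shape of the solution. The result of \cite{KMM1} concerns solutions that are odd
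in $x$, a symmetry which removes the resonance. The result of \cite{ggsz} concerns single bumps, with
the same scaling $T^{-\frac12}$ of the amplitude as in Theorem \ref{thm:1}.
Our obstruction is of a different nature: it needs no analyticity and is checked by computing one integral,
but it gives no information when $U=0$.
\end{remark}

\begin{remark}
For eigenvalues, the nonlinear Fermi golden rule goes back to \cite{sigal,SoWe}.
At the threshold, the same integral is responsible for a logarithmic loss of decay in \cite{lls,llss}.
Its nonvanishing for \eqref{eq:cubic} was observed by L\"uhrmann and Schlag \cite{ls}, who prove decay,
up to exponentially long times, for even perturbations of $Q$ in a codimension one manifold.
These works use weighted norms, in which solutions like \eqref{eq:BR} are not small.
In the energy space, asymptotic stability results such as \cite{cly,KMM2} assume that there is no resonance.
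Theorem \ref{thm:2} removes periodic solutions of bounded period as an obstacle to such a result for $Q$.
\end{remark}

\begin{remark}
Let $W$ be a smooth, even, $2\pi$-periodic potential, positive on $(0,2\pi)$, with $W(0)=0$ and $W''(0)=1$.
Perturbations of the kink of $\partial_t^2\phi=\partial_x^2\phi-W'(\phi)$ solve an equation of the form
\eqref{eq:gen}, with $g(u)=u-W'(u)$. After a translation, as in Section \ref{s:app}, Theorem \ref{thm:3} shows
that under (F) there are no small wobbling kinks of bounded period. For the sine-Gordon kink, (F) fails and wobbling kinks exist.
\end{remark}

\begin{remark}
Several questions raised in \cite{KM1} are not settled here. We do not treat \eqref{eq:nlkg} when $p$ is not odd, or when
$U$ is only in the Schwartz space. We do not treat the $\phi^4$ kink, since the $\phi^4$ nonlinearity is not odd around
its vacua. For \eqref{eq:cubic}, periods beyond the range of Theorem \ref{thm:2} and asymptotic stability in
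the energy space are not addressed.
\end{remark}

\subsection{Sketch of the proof}
Let $a$ be the size of a breather near the origin. The quadratic term emits a second harmonic of size
$a^2$, and we have to show that the rest of the solution cannot absorb it. The bumps may be arbitrarily far from
the origin, so that $a$ may be smaller than any power of the amplitude. An expansion in the amplitude is therefore
of no use, and all the errors have to be bounded in terms of $a$.

First, we split $u=v+w$, where $v$ collects the odd multiples of the frequency closest to the threshold.
Since $g$ is odd, $g(v)$ does not force $w$, whatever $v$ is. This implies that $w$ is of size at most $a$ and decays
at a fixed exponential rate. The corresponding exact property for constant coefficients, namely that small decaying solutions
contain only these odd multiples, is part of \cite[Theorem 1.3]{ggsz}.

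Second, we use the momentum flux, which is the Hamiltonian of the spatial dynamics \cite{ggsz,weinstein}.
It shows that $v$ varies slowly in $x$, and that the waves sent to the origin by the bumps are small
compared with $a$. Thus $u/a$ converges locally to a nonzero combination of the resonance and of the internal modes.
In the equation of the second harmonic, everything except the quadratic term is then $O(a^3)$, which contradicts (F).

\subsection{Notation}
For a function $h(t,x)$ with period $T$ in time, we set $\omega=2\pi/T$, $\nu_n=n\omega$ and
\[
h_n(x)=\frac1T\int_0^Th(t,x)e^{-\ii\nu_nt}\ud t,\qquad
[h](x)=\biggl(\sum_{n\in\Z}|h_n(x)|^2\biggr)^{\frac12}=\left(\frac1T\int_0^T|h(t,x)|^2\ud t\right)^{\frac12}.
\]
We write $J(x)=[x,+\infty)$ if $x\geq0$ and $J(x)=(-\infty,x]$ if $x<0$. For $\beta>0$, let
\[
K_\beta(x,z)=e^{-2\beta|x-z|}+\mathbf 1_{J(x)}(z).
\]

\section{Energy bounds and linear estimates}

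In this section, the implicit constants depend only on the equation.

\subsection{The momentum flux}
Let $u$ be a breather of \eqref{eq:gen} with period $T$ and amplitude $\eps\leq1$.
Its Fourier coefficients belong to $H^2(\R)$ and satisfy
\begin{equation}\label{eq:modes}
(L-\nu_n^2)u_n=N(x,u)_n.
\end{equation}
We set
\[
m(x)=\sup_{t\in\R}|u(t,x)|,\qquad D(x)=\biggl(\sum_{n\in\Z}|u_n'(x)|^2+\nu_n^2|u_n(x)|^2\biggr)^{\frac12}.
\]

\begin{lemma}\label{le:flux}
The functions $D$ and $m$ are bounded and belong to $L^2(\R)$, and $m\leq[u]+TD$. Moreover, for all $x\in\R$,
\begin{equation}\label{eq:flux}
\left|D^2(x)-[u]^2(x)\right|\lesssim\eps^2[u]^2(x)+\int_{J(x)}e^{-\gamma|z|}[u](z)D(z)\ud z.
\end{equation}
\end{lemma}
\begin{proof}
Since $u$ has finite energy, $[u]$ and $D$ belong to $L^2(\R)$. The bound on $m$ follows from
$m\leq\sum_n|u_n|$ and $\sum_{n\neq0}\nu_n^{-2}=T^2/12$.

Let $F=-Vu+N(x,u)$. By \eqref{eq:modes},
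\[
\left(|u_n'|^2+(\nu_n^2-1)|u_n|^2\right)'=-2\RE\bigl(F_n\overline{u_n'}\bigr),
\]
and $u_n$, $u_n'$ vanish at infinity. We integrate and sum over $n$, which is justified by $[F]\lesssim[u]\in L^2(\R)$.
For $x\geq0$, this gives
\[
D^2(x)-[u]^2(x)=\frac2T\int_0^T\int_x^{+\infty}F\,\partial_xu\ud z\ud t.
\]
In particular, $D$ is bounded on $[0,+\infty)$. Let $G(u)=\int_0^ug$. The contribution of $g(u)$ to the right-hand side is
$-\frac2T\int_0^TG(u(t,x))\ud t=O(\eps^2[u]^2(x))$. The remaining part of $F$ is $O(e^{-\gamma|z|}|u|)$ by \eqref{eq:loc}.
The case $x<0$ is the same, integrating from $-\infty$.
\end{proof}

\subsection{Estimates for one Fourier mode}

\begin{lemma}\label{le:mode}
Let $\nu\in\R$ with $\nu^2\neq1$, and set $\kappa=|1-\nu^2|^{\frac12}$.
Let $y\in H^2(\R)$ be such that $h=(L-\nu^2)y\in L^1(\R)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\nu^2>1$, then $\int he=0$ for every solution $e$ of $Le=\nu^2e$, and
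\[
|y(x)|\lesssim\frac1\kappa\int_{J(x)}|h(z)|\ud z.
\]
\item If $\nu^2<1$ and $L$ has no eigenvalue in $(0,1)$, then
\[
|y(x)|\lesssim\frac\mu\kappa\int e^{-\frac\kappa2|x-z|}|h(z)|\ud z,
\]
with $\mu=1$ if $y$ is orthogonal to $\ker L$, and with $\mu=\nu^{-2}$ for any $y$ if $\nu\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use standard properties of the Jost solutions, see \cite{dt}.
Let $f_\pm(x,\zeta)=e^{\pm\ii\zeta x}m_\pm(x,\zeta)$ be the solutions of $Lf=(1+\zeta^2)f$ with $m_\pm\to1$ as $x\to\pm\infty$.
They are given by the Volterra equation
\[
m_+(x,\zeta)=1+\int_x^{+\infty}\frac{e^{2\ii\zeta(z-x)}-1}{2\ii\zeta}V(z)m_+(z,\zeta)\ud z
\]
and its analogue for $m_-$. By \eqref{eq:loc}, they are holomorphic for $\IM\zeta>-\gamma/4$, and in this region
$|m_\pm|\lesssim1$ for $\pm x\geq0$. If $\IM\zeta\geq0$, then also $|m_\pm|\leq\exp(\|V\|_{L^1}/|\zeta|)$ on $\R$.

(i) Any solution $e$ of $Le=\nu^2e$ is bounded, together with its derivative. Integrating by parts, we obtain $\int he=0$ and
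\[
\int_x^{+\infty}he=e(x)y'(x)-e'(x)y(x).
\]
For $x\geq0$, choose $e$ with $e(x)=0$ and $e'(x)=-1$. The Wronskian of $f_+(\cdot,\kappa)$ and $f_+(\cdot,-\kappa)$ has
modulus $2\kappa$, so that
\[
|e(z)|=\frac1{2\kappa}\left|f_+(x,\kappa)f_+(z,-\kappa)-f_+(x,-\kappa)f_+(z,\kappa)\right|\lesssim\frac1\kappa
\quad\mbox{for $z\geq x$.}
\]
The case $x<0$ is symmetric.

(ii) Let $\tau$ and $r_\pm$ be the transmission and reflection coefficients, defined by
\begin{equation}\label{eq:scat}
\tau(\zeta)f_\pm(x,\zeta)=f_\mp(x,-\zeta)+r_\mp(\zeta)f_\mp(x,\zeta).
\end{equation}
For $\xi=1-\kappa^2$, the kernel of $(L-\xi)^{-1}$ is symmetric and is given by
\[
G_\xi(x,z)=\frac{\tau(\ii\kappa)}{2\kappa}f_+(x,\ii\kappa)f_-(z,\ii\kappa)\quad\mbox{for $x\geq z$.}
\]
The functions $\tau$ and $r_\pm$ are meromorphic near $\zeta=0$ and bounded by $1$ on the real axis.
Hence they are bounded near $0$. By \eqref{eq:scat}, for small $\kappa>0$, the bound
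$|\tau(\ii\kappa)f_\pm(x,\ii\kappa)|\lesssim e^{\mp\kappa x}$ holds on the whole line.
We attach the factor $\tau$ to $f_+$ if $z\leq0$ and to $f_-$ if $z>0$, and we obtain
\begin{equation}\label{eq:green}
|G_\xi(x,z)|\lesssim|\kappa|^{-1}e^{-\RE\kappa|x-z|}.
\end{equation}
By the global bound on $m_\pm$, \eqref{eq:green} also holds when $\xi$ stays in a compact subset of the resolvent set of $L$.
This proves (ii) if $\ker L=\{0\}$.

Otherwise, $\ker L$ is spanned by a real normalized function $Z$ with $|Z(x)|\lesssim e^{-|x|}$, and
$G^\perp_\xi(x,z)=G_\xi(x,z)+\xi^{-1}Z(x)Z(z)$ is holomorphic at $\xi=0$.
By \eqref{eq:green} on a small circle around $0$ and the maximum principle, $|G_\xi^\perp(x,z)|\lesssim e^{-\frac12|x-z|}$ inside the circle.
Therefore $|G_\xi^\perp(x,z)|\lesssim\kappa^{-1}e^{-\frac\kappa2|x-z|}$ for all $\xi\in[0,1)$.
If $y$ is orthogonal to $Z$, then $y=G_{\nu^2}^\perp h$. In general, $y=G_{\nu^2}^\perp h-\nu^{-2}Z\int Zh$.
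\end{proof}

\subsection{An integral inequality}
The next lemma produces exponential decay without assuming any decay in advance.
The function $q$ has to be integrable, but its integral need not be small.

\begin{lemma}\label{le:int}
Let $\beta,\Lambda>0$. Let $\Phi$, $f$, $q$ be nonnegative measurable functions, with $\Phi$ bounded and $q\in L^1(\R)$.
Suppose that for all $x\in\R$,
\[
\Phi(x)\leq\Lambda\int K_\beta(x,z)\left(f(z)+q(z)\Phi(z)\right)\ud z,\qquad
\Lambda\int e^{-\beta|x-z|}q(z)\ud z\leq\frac18.
\]
Then $\Phi(x)\leq4\Lambda e^{-\beta|x|}\int e^{\beta|z|}f(z)\ud z$.
\end{lemma}
\begin{proof}
For $M>0$, let $\rho(x)=e^{\beta\min(|x|,M)}$ and $S=\sup\rho\Phi<+\infty$.
We always have $\rho(x)\leq e^{\beta|x-z|}\rho(z)$. If $z\in J(x)$, then $\rho(x)\leq\rho(z)$,
and $\rho(x)=e^{-\beta|x-z|}\rho(z)$ when in addition $|z|\leq M$. Thus
\[
\frac{\rho(x)}{\rho(z)}K_\beta(x,z)\leq\min\left(2,\ 2e^{-\beta|x-z|}+\mathbf 1_{|z|>M}\right),
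\]
and so
\[
S\leq2\Lambda\int e^{\beta|z|}f(z)\ud z+\biggl(\frac14+\Lambda\int_{|z|>M}q\biggr)S.
\]
For $M$ large, the factor in front of $S$ is at most $\frac12$. We absorb this term and let $M\to+\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}

We first prove \ref{th:i}, by contradiction. Suppose that there is a sequence of nonzero breathers of \eqref{eq:gen},
with periods $T_k\leq T_0$, amplitudes $\eps_k\to0$ and time averages orthogonal to $\ker L$.
Replacing $T_k$ by a multiple and extracting a subsequence, we may assume that $T_k\to T_\star\in[T_0,2T_0]$.
Set $\omega_\star=2\pi/T_\star$. We omit the index $k$ from now on. All estimates hold for $k$ large, with constants independent of $k$.

\subsection{Decomposition and normalization}
If $T_\star=2\pi n_\star$ for a positive integer $n_\star$, let $\OO$ be the set of odd multiples of $n_\star$, and let
\[
\Pi h(t,x)=\frac1{2n_\star}\sum_{j=0}^{2n_\star-1}(-1)^jh\Bigl(t+\frac{jT}{2n_\star},x\Bigr)
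=\sum_{n\in\OO}h_n(x)e^{\ii\nu_nt}.
\]
Otherwise, let $\OO=\emptyset$ and $\Pi=0$. We decompose
\[
u=v+w,\qquad v=\Pi u.
\]
Note that $|v|\leq m$. If $\OO\neq\emptyset$, then $v$ changes sign under the shift $t\mapsto t+T/(2n_\star)$.
Since $g$ is odd, so does $g(v)$. Hence, in both cases,
\begin{equation}\label{eq:key}
(1-\Pi)g(u)=(1-\Pi)\left(g(u)-g(v)\right)\quad\mbox{and}\quad[(1-\Pi)g(u)]\lesssim m^2[w].
\end{equation}

If $n\notin\OO$, then $|n|\omega_\star\neq1$. Thus there is $\kappa_0\in(0,1]$, independent of $k$, such that
\begin{equation}\label{eq:gap}
|1-\nu_n^2|\geq\kappa_0^2\quad\mbox{for all $n\notin\OO$.}
\end{equation}
We define the local size $a$ of the solution by
\[
a=\sup_{x\in\R}e^{-\eta|x|}[u](x),\qquad\mbox{where}\quad\eta=\frac1{16}\min(\kappa_0,\gamma).
\]
We have $0<a\leq\eps$. No lower bound on $a$ will be used.

\begin{lemma}\label{le:norm}
It holds
\begin{equation}\label{eq:growth}
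D(x)+m(x)\lesssim ae^{\eta|x|}
\end{equation}
and
\begin{equation}\label{eq:flux2}
\left|D^2(x)-[u]^2(x)\right|\lesssim\eps^2[u]^2(x)+a^2e^{-8\eta|x|}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{le:flux}, $b=\sup_xe^{-\eta|x|}D(x)$ is finite. Since $\gamma\geq16\eta$, the integral in \eqref{eq:flux} is
$O(ab\,e^{-8\eta|x|})$. Thus $b^2\lesssim a^2+ab$, and so $b\lesssim a$.
This gives \eqref{eq:flux2}, and \eqref{eq:growth} follows from $m\leq[u]+TD$.
\end{proof}

\subsection{Decay of the modes outside $\OO$}

\begin{lemma}\label{le:w}
It holds $[w](x)\lesssim ae^{-4\eta|x|}$.
\end{lemma}
\begin{proof}
The function $w$ solves
\[
\partial_t^2w-\partial_x^2w+w=h,\qquad h=(1-\Pi)\left(-Vu+Uu^2+R(x,u)+g(u)\right).
\]
By \eqref{eq:loc} and \eqref{eq:key},
\[
[h]\lesssim ae^{-15\eta|x|}+m^2[w],
\]
and the right-hand side is integrable by Lemma \ref{le:flux}.
We apply Lemma \ref{le:mode} for the operator $-\partial_x^2+1$ to each $w_n$ with $n\notin\OO$.
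By \eqref{eq:gap}, $\kappa_0\geq16\eta$ and the Minkowski inequality,
\[
[w](x)\lesssim\int K_{4\eta}(x,z)\left(ae^{-15\eta|z|}+m^2(z)[w](z)\right)\ud z.
\]
Since $m^2\in L^1(\R)$ and $m\leq\eps\to0$, Lemma \ref{le:int} applies with $\beta=4\eta$ and $q=m^2$.
\end{proof}

\subsection{The limit profile}

\begin{lemma}\label{le:limit}
Up to a subsequence, the functions $a^{-1}u(s/\omega,x)$ converge locally uniformly to
\[
u_\infty(s,x)=\sum_{|n|\leq n_1}y_n(x)e^{\ii ns},
\]
where $n_1\geq1$, $\lambda=n_1\omega_\star\leq1$, and $y_{n_1}$ is a nonzero bounded solution of $Ly=\lambda^2y$.
\end{lemma}
\begin{proof}
First, we estimate $v$, assuming that $\OO\neq\emptyset$ (otherwise $v=0$). We have
\[
D^2-[u]^2=\sum_{n\in\Z}\left(|u_n'|^2+(\nu_n^2-1)|u_n|^2\right).
\]
The sum over $n\notin\OO$ is at least $-[w]^2$. If $n\in\OO$ and $|n|\neq n_\star$, then $|n|\geq3n_\star$ and $\nu_n^2-1\geq1$.
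Therefore, by \eqref{eq:flux2} and Lemma \ref{le:w},
\begin{equation}\label{eq:slow}
\sum_{n\in\OO}|u_n'|^2+\sum_{n\in\OO,\ |n|\neq n_\star}|u_n|^2\leq\delta^2[v]^2+Ca^2e^{-8\eta|x|},
\end{equation}
where $\delta^2=C\eps^2+|1-\nu_{n_\star}^2|$ tends to $0$ as $k\to+\infty$.
In particular, the Lipschitz function $[v]$ satisfies $|[v]'|\leq\delta[v]+Cae^{-4\eta|x|}$ almost everywhere.
Since $[v](0)\leq a$, the Gronwall lemma gives $[v]\lesssim ae^{\delta|x|}$.

With Lemma \ref{le:w}, we obtain in all cases $[u]\lesssim ae^{\eta|x|/2}$.
Hence the supremum defining $a$ is attained in a fixed interval: there is $x_0$, independent of $k$, such that
\begin{equation}\label{eq:nontriv}
\sup_{|x|\leq x_0}[u](x)\geq a.
\end{equation}

Second, we pass to the limit. By \eqref{eq:growth}, for $x$ in a bounded interval, the $2\pi$-periodic functions
$s\mapsto a^{-1}u(s/\omega,x)$ are bounded in $H^1(\R/2\pi\Z)$, and they are uniformly Lipschitz in $x$ with values in $L^2(\R/2\pi\Z)$.
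By the inequality $\|\cdot\|_{L^\infty}^2\lesssim\|\cdot\|_{L^2}\|\cdot\|_{H^1}$, they are locally equicontinuous in $(s,x)$.
Thus a subsequence converges locally uniformly to a real function $u_\infty$, which is not zero by \eqref{eq:nontriv}.
Since $|N(x,u)|\lesssim\eps|u|$, its Fourier coefficients $y_n$ satisfy
\[
Ly_n=n^2\omega_\star^2y_n.
\]

Third, we identify the modes. If $n\notin\OO$, then $|y_n|\lesssim e^{-4\eta|x|}$ by Lemma \ref{le:w}.
If $n\in\OO$ and $|n|\neq n_\star$, the same bound follows from \eqref{eq:slow} and $\delta\to0$.
If $|n|=n_\star$, then \eqref{eq:slow} gives $|y_n'|\lesssim e^{-4\eta|x|}$, so that $y_n$ is bounded.
For $|n|\omega_\star>1$, the function $y_n$ is a combination of two oscillating Jost solutions and tends to zero at infinity,
so it vanishes. Lastly, $y_0$ belongs to $\ker L$. It is also orthogonal to $\ker L$, by dominated convergence, because $u_0$ is orthogonal to $\ker L$,
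$|u_0|\leq ae^{\eta|x|}$ and the elements of $\ker L$ are $O(e^{-|x|})$. Thus $y_0=0$.
We conclude by taking for $n_1$ the largest $n$ such that $y_n\neq0$.
\end{proof}

\subsection{The Fermi golden rule}
By (F) applied to $Y=y_{n_1}$, we have $2\lambda>1$, and there is a solution $e$ of $Le=4\lambda^2e$ such that
\begin{equation}\label{eq:FGR}
\int Uy_{n_1}^2e\neq0.
\end{equation}
We consider the mode $n=2n_1$. Its limit frequency $2\lambda\in(1,2]$ is not an odd integer, so that $2n_1\notin\OO$.

Let $e_k$ be the solution of $Le_k=\nu_{2n_1}^2e_k$ with the same Cauchy data at $x=0$ as $e$.
Since $\nu_{2n_1}\to2\lambda>1$ and $V\in L^1(\R)$, the functions $e_k$ are uniformly bounded on $\R$, and they converge pointwise to $e$.
By \eqref{eq:modes} and (i) of Lemma \ref{le:mode},
\begin{equation}\label{eq:orth}
\int e_k\,N(x,u)_{2n_1}\ud x=0.
\end{equation}
Since $2n_1\notin\OO$, it follows from \eqref{eq:key}, \eqref{eq:growth} and Lemma \ref{le:w} that
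\[
|g(u)_{2n_1}|\lesssim m^2[w]\lesssim a^3e^{-2\eta|x|}.
\]
By \eqref{eq:loc} and \eqref{eq:growth}, we also have
\[
|R(x,u)_{2n_1}|\lesssim e^{-\gamma|x|}m^3\lesssim a^3e^{-2\eta|x|}.
\]
Dividing \eqref{eq:orth} by $a^2$, we find
\[
\int e_k\,U\,\frac{(u^2)_{2n_1}}{a^2}\ud x=O(a).
\]
The integrand is $O(e^{-14\eta|x|})$. Since $n_1$ is the highest mode of $u_\infty$, the function $a^{-2}(u^2)_{2n_1}$
converges pointwise to $y_{n_1}^2$. Passing to the limit, we obtain $\int Uy_{n_1}^2e=0$.
This contradicts \eqref{eq:FGR}, and \ref{th:i} of Theorem \ref{thm:3} is proved.

\subsection{Long periods}
We now prove \ref{th:ii}. Let $u$ be a breather as in the statement, with period $T$ and amplitude $\eps\leq c\leq1$.
By \ref{th:i} with $T_0=3\pi$, it is enough to show that $u$ has a period at most $3\pi$ when $c$ is small.
In this subsection, the constants do not depend on $T$.

Assume $T>3\pi$, and let $n_\star$ be an integer nearest to $T/(2\pi)$. Then $n_\star\geq1$ and $T/n_\star\leq3\pi$. Set
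\[
\Pi_0h(t,x)=\frac1{n_\star}\sum_{j=0}^{n_\star-1}h\Bigl(t+\frac{jT}{n_\star},x\Bigr),\qquad w=u-\Pi_0u.
\]
Since $N(x,\Pi_0u)$ has period $T/n_\star$, we have
\[
\partial_t^2w+Lw=h,\qquad h=(1-\Pi_0)\left(N(x,u)-N(x,\Pi_0u)\right).
\]
As $|\Pi_0u|\leq m\leq\eps$, it follows that
\[
[h]\lesssim q[w]\qquad\mbox{where}\quad q=\eps e^{-\gamma|x|}+m^2\in L^1(\R).
\]
If $w_n\neq0$, then $|n|\notin\{0,n_\star\}$, and so
\[
|\nu_n|\geq\frac{2\pi}T,\qquad|1-\nu_n^2|\geq\bigl|1-|\nu_n|\bigr|\geq\frac\pi T.
\]
By Lemma \ref{le:mode} and the Minkowski inequality,
\[
[w](x)\leq\Lambda\int K_\beta(x,z)q(z)[w](z)\ud z,\qquad\beta=\frac14\left(\frac\pi T\right)^{\frac12}.
\]
Here $\Lambda\lesssim T^2$ in general, because one of the numbers $\nu_n^2$ and $|1-\nu_n^2|$ is at least $\frac12$.
If $u(t)$ is orthogonal to $\ker L$ for all $t$, then $\Lambda\lesssim T^{\frac12}$. In both cases, the assumption on $\eps$ gives
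\[
\Lambda\int e^{-\beta|x-z|}q(z)\ud z\lesssim\Lambda\bigl(\eps+\eps^2T^{\frac12}\bigr)\lesssim c.
\]
For $c$ small, Lemma \ref{le:int} with $f=0$ shows that $w=0$. Thus $u$ has period $T/n_\star$,
and the proof of Theorem \ref{thm:3} is complete.

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{s:app}

\subsection{The model equation}
Equation \eqref{eq:nlkg} is \eqref{eq:gen} with $V=0$, $R=0$ and $g(u)=\frac16u^3+p(u)$.
The operator $L$ has no eigenvalue, and the bounded solutions of $LY=Y$ are the constants.
The solutions of $Le=4e$ are spanned by $e^{\pm\ii\sqrt3x}$. Thus (F) is the condition $\widehat U(\sqrt3)\neq0$,
and Theorem \ref{thm:1} follows from \ref{th:ii} of Theorem \ref{thm:3}.

\subsection{The cubic soliton}
Let $\phi$ be a breather of \eqref{eq:cubic} with $\eps=\|\phi-Q\|_\infty$ small, and let $\phi_0$ be its time average. We have
\[
\int\phi_0(x+r)Q'(x)\ud x=r\|Q'\|_{L^2}^2+O(r^2)+O(\eps).
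\]
By continuity, this vanishes for some $r$ with $|r|\lesssim\eps$. If $\phi$ is even, we take $r=0$.
Then $u(t,x)=\phi(t,x+r)-Q(x)$ satisfies $\|u\|_\infty\lesssim\eps$, and its time average is orthogonal to $Q'$.
In the even case, $u(t)$ is orthogonal to $Q'$ for all $t$. With $S=\sech x$, the function $u$ solves \eqref{eq:gen} with
\[
L=-\partial_x^2+1-6S^2,\qquad U=3\sqrt2S,\qquad R=0,\qquad g(u)=u^3.
\]

It is classical that the eigenvalues of $L$ are $-3$ and $0$, and that $\ker L$ is spanned by $Q'$.
The bounded solutions of $LY=Y$ are the multiples of $Y=1-\frac32S^2$. Condition (F) is known to hold \cite{ls}, and we include
the short computation. The function
\[
e(x)=-\bigl(1+3S^2+3\ii\sqrt3\tanh x\bigr)e^{\ii\sqrt3x}
\]
solves $Le=4e$. Let $I_j=\int S^je^{\ii\sqrt3x}\ud x$, so that $I_1=\pi\sech(\sqrt3\pi/2)$.
From $(S^j)''=j^2S^j-j(j+1)S^{j+2}$, we obtain $I_{j+2}=\frac{j^2+3}{j(j+1)}I_j$. Thus
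\[
I_3=I_5=2I_1,\qquad I_7=\frac{28}{15}I_1.
\]
From $(S^j)'=-jS^j\tanh x$, we obtain $\int S^je=(\frac9j-1)I_j-3I_{j+2}$.
For $j=1,3,5$, this equals $2I_1$, $-2I_1$ and $-4I_1$. Therefore
\[
\int UY^2e=3\sqrt2\int\Bigl(S-3S^3+\frac94S^5\Bigr)e=3\sqrt2\,(2+6-9)I_1=-\frac{3\sqrt2\,\pi}{\cosh(\sqrt3\pi/2)}\neq0.
\]
By \ref{th:ii} of Theorem \ref{thm:3}, $u=0$. This proves Theorem \ref{thm:2}.

\section{Proof of Theorem \ref{thm:4}}

We place two sine-Gordon breathers far from the origin, one on each side.
The radiation emitted by the quadratic term is exponentially small in their distance, and we choose $R$ so as to absorb it
just before it reaches them.

Fix $\eps\in(0,\frac12)$, and let $\omega=\sqrt{1-\eps^2}$ and $T=2\pi/\omega$. For $X>0$ to be fixed and $\ell$ large, set
\[
B_\pm(t,x)=\mathcal B_\eps(t,x\mp(\ell+X)).
\]
In the first three subsections, the constants may depend on $\eps$ but not on $\ell$.
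We say that a smooth function is \emph{negligible} on a set if, on this set, it is $O(e^{-\eps\ell})$ and so is each of its derivatives.

\subsection{A solution between the two bumps}
Let $g(u)=u-\sin u$. We look for a solution $u=B_++B_-+\zeta$ of \eqref{eq:ce} with $R=0$ on the strip $|x|\leq\ell$.
The equation for $\zeta$ is $\partial_t^2\zeta-\partial_x^2\zeta+\zeta=\mathcal F(\zeta)$, where
\[
\mathcal F(\zeta)=g(B_++B_-+\zeta)-g(B_+)-g(B_-)+U\,(B_++B_-+\zeta)^2.
\]
Let $\kappa_n=|1-n^2\omega^2|^{\frac12}$, and define an operator $\mathcal G$ by
\[
(\mathcal Gh)_n(x)=\int_{-\ell}^\ell\Gamma_n(x-z)h_n(z)\ud z,\qquad
\Gamma_n(x)=\frac1{2\kappa_n}\begin{cases}e^{-\kappa_n|x|}&\mbox{if $|n|\leq1$,}\\-\sin(\kappa_n|x|)&\mbox{if $|n|\geq2$.}\end{cases}
\]
It is a right inverse of $\partial_t^2-\partial_x^2+1$ on the strip. Let $H^j_T$ be the Sobolev space of real, even, $T$-periodic
functions of $t$. Since $\kappa_n\gtrsim1+|n|$,
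\begin{equation}\label{eq:GG}
\sup_{|x|\leq\ell}\left(\|\mathcal Gh\|_{H_T^{j+1}}+\|\partial_x\mathcal Gh\|_{H_T^j}\right)\lesssim\int_{-\ell}^\ell\|h\|_{H_T^j}\ud x.
\end{equation}

On the strip, $B_\pm$ and their derivatives are $O(e^{-\eps X}e^{-\eps(\ell\mp x)})$.
The function $g(B_++B_-)-g(B_+)-g(B_-)$ is the product of $B_+B_-$ by a smooth function of $(B_+,B_-)$, and $U$ has compact support.
Hence $\|\mathcal F(0)\|_{H_T^j}\lesssim e^{-2\eps\ell}$ for each $j$.
By \eqref{eq:GG}, on the ball of radius $e^{-\eps\ell}$ in $\mathcal C([-\ell,\ell],H_T^1)$, the map
$\zeta\mapsto\mathcal G\mathcal F(\zeta)$ has Lipschitz constant at most
\[
C\left(e^{-2\eps X}+\ell e^{-2\eps\ell}+e^{-\eps\ell}\right),
\]
with $C$ independent of $X$. We fix $X$ such that $Ce^{-2\eps X}\leq\frac14$.
For $\ell$ large, the map is a contraction of the ball, and its fixed point satisfies $\sup_x\|\zeta\|_{H_T^1}\lesssim\ell e^{-2\eps\ell}$.
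By \eqref{eq:GG} and induction on $j$,
\[
\sup_{|x|\leq\ell}\left(\|\zeta\|_{H_T^{j+1}}+\|\partial_x\zeta\|_{H_T^j}\right)\lesssim\ell^{j+1}e^{-2\eps\ell}.
\]
The higher derivatives in $x$ are estimated using the equation. Thus $\zeta$ is negligible on the strip,
and $u-B_+$ is negligible for $\ell-6\leq x\leq\ell$.

\subsection{Gluing}
We describe the construction for $x>0$, the other side being the same. We may assume that $U=0$ for $|x|\geq\ell-6$.
Let $\chi$ be a smooth function equal to $1$ on $(-\infty,-3]$ and to $0$ on $[-2,+\infty)$. Set
\[
\tilde u=B_++\chi(x-\ell)(u-B_+)\quad\mbox{for $x\geq\ell-6$.}
\]
We need an exact solution near the times where $B_+$ vanishes.
Let $\psi$ be the solution of the sine-Gordon equation with the same Cauchy data as $\tilde u$ at $t=T/4$,
on the set $|t-T/4|\leq1$, $x\geq\ell-5$. By finite speed of propagation, $\psi=u$ for $x\leq\ell-4$ and $\psi=B_+$ for $x\geq\ell-1$.
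By the usual energy estimates, $\psi-B_+$ is negligible.

Let $\theta(t)$ be a smooth function supported in $|t-T/4|<1$ and equal to $1$ for $|t-T/4|\leq\frac12$. Define
\[
\phi=\theta\psi+(1-\theta)\tilde u\quad\mbox{for $0\leq t\leq T/2$, $x\geq\ell-5$,}
\]
and extend $\phi$ as an even, $T$-periodic function of $t$. Since $T/4>1$, the extension is smooth.
With the same construction for $x\leq-\ell+5$, and $\phi=u$ in between, we obtain a smooth function on $\R^2$, which is equal to $B_\pm$ for $\pm x\geq\ell-1$.
For $\ell$ large, and for an absolute constant $C_0$,
\begin{equation}\label{eq:size}
0<\|\phi\|_\infty\leq C_0\eps,\qquad\sup_t\|\phi(t)\|_{H^1}^2\leq C_0\eps.
\end{equation}
The error
\[
E=\partial_t^2\phi-\partial_x^2\phi+\sin\phi-U\phi^2
\]
is negligible, even in $t$ and supported in $\ell-4\leq|x|\leq\ell-1$.
It vanishes for $|t-T/4|\leq\frac12$. Since $\sin(\omega/2)>\frac13$, it vanishes whenever $|\cos(\omega t)|\leq\frac13$.

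\subsection{The error as a function of $(x,\phi)$}
A smooth, even, $T$-periodic function of $t$ is a smooth function of $\sigma=\cos(\omega t)\in[-1,1]$.
Its $\mathcal C^j$ norm in $\sigma$ is bounded by its $\mathcal C^{2j+2}$ norm in $t$, because the $j$-th derivative of the
$n$-th Chebyshev polynomial is $O(n^{2j})$ on $[-1,1]$.
By \cite{seeley}, there is a linear extension operator from $[-1,1]$ to $\R$, continuous for each $\mathcal C^j$ norm, whose values are supported in $[-2,2]$.
We apply it to $\phi-B_+$ and to $E$, for each $x\in[\ell-5,\ell]$. This gives
\[
\phi(t,x)=\phi^\sharp(\cos(\omega t),x),\qquad E(t,x)=E^\sharp(\cos(\omega t),x),
\]
where $E^\sharp$ is negligible and supported in $\frac13\leq|\sigma|\leq2$, $\ell-4\leq x\leq\ell-1$, and where
\[
\phi^\sharp(\sigma,x)-4\arctan\left(\frac\eps\omega\frac\sigma{\cosh(\eps(x-\ell-X))}\right)
\]
is negligible. For $\ell$ large, $\partial_\sigma\phi^\sharp\gtrsim1$ on $[-3,3]\times[\ell-5,\ell]$.
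We can therefore define a function $R_{\eps,\ell}$ by
\[
R_{\eps,\ell}\bigl(x,\phi^\sharp(\sigma,x)\bigr)=E^\sharp(\sigma,x)\quad\mbox{for $(\sigma,x)\in[-3,3]\times[\ell-5,\ell]$,}
\]
by the analogous formula for $x\in[-\ell,-\ell+5]$, and by zero elsewhere.
This function is smooth and negligible on $\R^2$. It is supported in a set of the form
\[
\ell-4\leq|x|\leq\ell-1,\qquad|\phi|\geq c(\eps),
\]
where $c(\eps)\in(0,1)$ does not depend on $\ell$. By construction, $\phi$ is a breather of \eqref{eq:ce} with $R=R_{\eps,\ell}$.

\subsection{Conclusion}
We choose $\eps_k\to0$ and $\ell_k$ by induction. Denote by $\phi_k$ and $R_k$ the corresponding functions, and set $c_k=c(\eps_k)$.
First, we take $\eps_k$ such that $C_0\eps_k<c_j$ for all $j<k$. Then we take $\ell_k>\ell_{k-1}+10$ so large that the above construction applies, that
\[
|\phi_j(t,x)|<c_k\quad\mbox{for $j<k$ and $|x|\geq\ell_k-4$,}
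\]
and that all the derivatives of $R_k$ of order at most $k$ are bounded by $c_k^ke^{-\vartheta(\ell_k)}$.
The last condition can be met because $e^{\vartheta(\ell)-\eps_k\ell}\to0$ as $\ell\to+\infty$.

The functions $R_k$ have disjoint supports, and $R=\sum_kR_k$ is smooth.
On the support of $R_k$, we have $|x|\leq\ell_k$ and $c_k^k\leq|\phi|^n$ for $k\geq n$. This gives the required bounds on $R$.
By \eqref{eq:size} and the choice of $\eps_k$ and $\ell_k$, we have $R_j(x,\phi_k(t,x))=0$ for $j\neq k$.
Hence each $\phi_k$ is a nonzero breather of \eqref{eq:ce}. Its period $2\pi(1-\eps_k^2)^{-\frac12}$ tends to $2\pi$,
and $\sup_t\|\phi_k(t)\|_{H^1}\to0$ by \eqref{eq:size}. This proves Theorem \ref{thm:4}.

\end{document}
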